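\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{hypothesis}[lemma]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A pathwise proof of a limit theorem for solitons]
{Solitons under rapidly oscillating random perturbations:
a pathwise proof of the limit theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Fedrizzi's limit theorem for the nonlinear
Schr\"odinger and Korteweg--de Vries equations with rapidly oscillating random
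initial data. The theorem says that the Jost functions, together with their
derivatives in the spectral parameter and in the noise amplitude, converge in
law to solutions of stochastic differential equations. We show that the Jost
functions, before and after the limit, are given by one continuous map applied
to the primitive of the noise. The theorem then follows from the scalar
invariance principle, with no tightness argument or moment estimate for the
solutions.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to simplify the proof of the main result of
Fedrizzi \cite{Fe}. That result concerns the nonlinear Schr\"odinger (NLS)
equation
\[
\partial_t U+\tfrac{i}{2}\,\partial_x^2U+i|U|^2U=0
\]
and the Korteweg--de Vries (KdV) equation
\[
\partial_t U+6U\partial_xU+\partial_x^3U=0 .
\]
Both are started from a box of height $q\in\R$ and length $R>0$, perturbed by a
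real, centered, stationary process $\nu$ on a short scale:
\begin{equation}\label{eq:data}
U_0^\eps(x)=\Bigl(q+\frac{\sigma}{\eps}\,\nu(x/\eps^2)\Bigr)\mathbf 1_{[0,R]}(x).
\end{equation}

The inverse scattering transform detects the solitons contained in
\eqref{eq:data} through the Jost function, which solves a linear equation with
potential $U_0^\eps$ and spectral parameter $\zeta=\xi+i\eta$. Theorem~3.2 of
\cite{Fe} states that, as $\eps\to0$, the Jost function converges in law to the
solution of a stochastic differential equation (SDE), uniformly in $x$ and in
the $\cC^1$ sense in $(\xi,\eta,\sigma)$.

The difficulty lies in the parameters. In \cite{Fe}, convergence for fixed
parameters comes from a diffusion approximation theorem of \cite{FGPS}, and
regularity of the limit from Kunita's theory of stochastic flows. Tightness is
then proved with moment bounds on derivatives up to order six, a
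finite-dimensional approximation of the Sobolev space $W^{3,2}$, and Aldous'
criterion. We know of no other proof in the literature.

We replace all of these steps by two observations. First, the noise multiplies
a single matrix, so that conjugating by the exponential of this matrix leaves
an equation in which only the primitive of the noise appears. Second,
matrix-valued $\cC^1$ functions of the parameters form a Banach algebra, so
that the usual Picard series for this equation converges directly in the
$\cC^1$ norm.

Both tools are classical. The conjugation is the linear case of the
transformation of Doss \cite{Do} and Sussmann \cite{Su}, who proved that the
solution of an equation with one driving path is continuous in that path.
Gottwald and Melbourne \cite{GM} obtain Stratonovich limits of
finite-dimensional fast--slow systems from an invariance principle, a change of
variables and the continuous mapping theorem, and we follow the same scheme.
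Linear equations with irregular drivers are often posed in a Banach algebra;
see, for example, \cite{BG}. Our contribution is only to notice that, put
together, these ideas prove the whole theorem of \cite{Fe}.

Section~\ref{sec:det} contains the deterministic continuity lemma, and
Section~\ref{sec:limit} the statement and proof of the limit theorem
(Theorem~\ref{thm:main}). The scope of the method is discussed in
Section~\ref{sec:end}. In the Appendix the scalar invariance principle is
derived from its martingale version. No result of \cite{Fe} is used.

\section{The scattering problems and the deterministic solution map}
\label{sec:det}

We write $\mu=(\xi,\eta,\sigma)\in\R^3$ and $\zeta=\xi+i\eta$. Let the potential
be $U_0=(q+\sigma w')\mathbf 1_{[0,R]}$, where $w$ is real and Lipschitz, and
$w(0)=0$. On $[0,R]$ both scattering problems take the form
\begin{equation}\label{eq:lin}
X'=\bigl(A+w'(x)B\bigr)X,\qquad X(0)=v,
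\end{equation}
where the $2\times2$ matrices $A,B$ and the vector $v$ are polynomials in $\mu$
and do not depend on $x$.

\subsection{NLS---the Zakharov--Shabat system}
The Jost function $\Psi=(\psi_1,\psi_2)^T$ is defined by
\begin{equation}\label{eq:ZS}
\psi_1'=-i\zeta\psi_1+iU_0\psi_2,\qquad
\psi_2'=iU_0\psi_1+i\zeta\psi_2,\qquad \Psi(0)=(1,0)^T .
\end{equation}
Solitons correspond to the zeros of $\psi_1(R)$ with $\eta>0$. The system is
\eqref{eq:lin} for $X=\Psi$ and
\[
A=i\begin{pmatrix}-\zeta&q\\ q&\zeta\end{pmatrix},\qquad
B=i\sigma\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
v=\begin{pmatrix}1\\0\end{pmatrix}.
\]

\subsection{KdV---the Schr\"odinger equation}
Here the Jost function $\varphi$ is defined by
\begin{equation}\label{eq:Sch}
\varphi''+(U_0+\zeta^2)\varphi=0,\qquad \varphi(0)=1,\quad \varphi'(0)=-i\zeta .
\end{equation}
Solitons correspond to the zeros of $\varphi'(R)-i\zeta\varphi(R)$ with $\eta>0$.
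The equation is \eqref{eq:lin} for $X=(\varphi,\varphi')^T$ and
\[
A=\begin{pmatrix}0&1\\-q-\zeta^2&0\end{pmatrix},\qquad
B=-\sigma\begin{pmatrix}0&0\\1&0\end{pmatrix},\qquad
v=\begin{pmatrix}1\\-i\zeta\end{pmatrix}.
\]

\subsection{The solution map}
Now let $w\in\cC^0([0,R];\R)$ be arbitrary. For each $\mu$, let $Y_w$ be the
matrix solution of the linear equation with continuous coefficients
\begin{equation}\label{eq:Y}
Y_w'=A_wY_w,\qquad Y_w(0)=I,\qquad\text{where }A_w(x):=e^{-w(x)B}A\,e^{w(x)B},
\end{equation}
and set
\begin{equation}\label{eq:S}
S(w)(x,\mu):=e^{w(x)B}\,Y_w(x)\,v .
\end{equation}
This is the Doss--Sussmann formula for \eqref{eq:lin}. For KdV it amounts to
replacing $\varphi'$ by the quasi-derivative $\varphi'+\sigma w\varphi$, as is
customary for distributional potentials; see \cite{SS}, and \cite{DL} for white
noise.

As usual, $\cC^1(\R^3)$ carries the topology of $\cC^1$ convergence on every
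cube $G=[-N,N]^3$, which is also the sense in which convergence is proved in
\cite{Fe}. Thus convergence in the metrizable space
\[
\cE:=\cC^0\bigl([0,R];\cC^1(\R^3;\C^2)\bigr)
\]
means uniform convergence on every $[0,R]\times G$ of the functions and of their
first derivatives in $\mu$.

\begin{lemma}\label{lem:cont}
The map $S$ is continuous from $\cC^0([0,R];\R)$ to $\cE$.
\end{lemma}

\begin{proof}
Fix a cube $G$ and $r>0$. It suffices to consider $\mu\in G$ and $w$ in the
ball $\|w\|_\infty<r$. Give $\cM:=\cC^1(G;\C^{2\times2})$ the complete norm
\[
\|F\|:=\sup_G|F|+\sum_{j=1}^3\sup_G|\partial_{\mu_j}F|,
\]
where $|\cdot|$ is the operator norm. By the product rule
$\|F_1F_2\|\le\|F_1\|\,\|F_2\|$, so $\cM$ is a Banach algebra. It contains the
polynomials $A$ and $B$.

The function $s\mapsto e^{sB}\in\cM$ is uniformly continuous on $[-r,r]$. Hence
$e^{\pm wB}$, and with them $A_w$, are elements of $\cC^0([0,R];\cM)$ that depend
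continuously on $w$. Moreover $\|A_w(x)\|\le K:=\|A\|\,e^{2r\|B\|}$. Define
\[
P_0:=I,\qquad P_{n+1}(x):=\int_0^xA_w(y)P_n(y)\,\dd y .
\]
By induction, each $P_n\in\cC^0([0,R];\cM)$ depends continuously on $w$ and
satisfies $\|P_n(x)\|\le(Kx)^n/n!$. So $\sum_nP_n$ converges in
$\cC^0([0,R];\cM)$, uniformly for $w$ in the ball, and its sum is continuous in
$w$. The sum solves the integral form of \eqref{eq:Y} at every $\mu\in G$, and
therefore equals $Y_w$. Multiplying by $e^{wB}$ on the left and by the
polynomial $v$ on the right gives the claim.
\end{proof}

\section{The limit of rapid oscillations}\label{sec:limit}

We return to the random potential \eqref{eq:data}, under the assumptions of
\cite{Fe}.

\begin{hypothesis}\label{hyp}
The noise $\nu$ is a stationary ergodic Markov process with real values. It is
bounded and centered, the integral
$\alpha:=\int_0^\infty\E[\nu(0)\nu(x)]\,\dd x$ is finite, and the Fredholm
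alternative holds for its generator $\mathcal L_\nu$.
\end{hypothesis}

Let $\Psi^\eps$ and $\varphi^\eps$ solve \eqref{eq:ZS} and \eqref{eq:Sch} with
$U_0=U_0^\eps$. Given a standard Wiener process $W$, the limit equation for NLS
is the Stratonovich SDE
\begin{equation}\label{eq:limNLS}
\dd\Psi=i\begin{pmatrix}-\zeta&q\\ q&\zeta\end{pmatrix}\Psi\,\dd x
+i\sqrt{2\alpha}\,\sigma\begin{pmatrix}0&1\\1&0\end{pmatrix}\Psi\circ\dd W_x,
\qquad\Psi(0)=\begin{pmatrix}1\\0\end{pmatrix},
\end{equation}
and for KdV it is
\begin{equation}\label{eq:limKdV}
\dd\varphi'=-(q+\zeta^2)\varphi\,\dd x+\sqrt{2\alpha}\,\sigma\varphi\,\dd W_x,
\qquad\varphi(0)=1,\quad\varphi'(0)=-i\zeta .
\end{equation}
The following is Theorem~3.2 of \cite{Fe}, together with the regularity of the
limits that its statement presupposes.

\begin{theorem}\label{thm:main}
Under Hypothesis~\ref{hyp}, the solutions $\Psi$ of \eqref{eq:limNLS} and
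$\varphi$ of \eqref{eq:limKdV}, viewed as functions of $(x,\xi,\eta,\sigma)$,
have versions in the spaces below, and as $\eps\to0$
\begin{align*}
\Psi^\eps&\to\Psi\quad\text{in law in }\cC^0\bigl([0,R];\cC^1(\R^3;\C^2)\bigr),\\
\varphi^\eps&\to\varphi\quad\text{in law in }\cC^0\bigl([0,R];\cC^1(\R^3;\C)\bigr).
\end{align*}
\end{theorem}

Being continuous in $(x,\mu)$, these versions are unique up to a null set. The
hypothesis enters only through the classical invariance principle for
\[
w^\eps(x):=\frac1\eps\int_0^x\nu(y/\eps^2)\,\dd y ,
\]
a real-valued process that does not depend on $\mu$.

\begin{lemma}\label{lem:clt}
Under Hypothesis~\ref{hyp}, $w^\eps\to\sqrt{2\alpha}\,W$ in law in
$\cC^0([0,R];\R)$.
\end{lemma}

This is a case of Bhattacharya's theorem \cite[Theorem~2.1]{Bh}, and \cite{Fe}
also quotes it as known. The standard argument is recalled in the Appendix.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
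For NLS put $X^\eps=\Psi^\eps$, $X=\Psi$ and $\beta=\sqrt{2\alpha}\,W$. For KdV
put $X^\eps=(\varphi^\eps,(\varphi^\eps)')^T$, $X=(\varphi,\varphi')^T$ and
$\beta=-\sqrt{2\alpha}\,W$. In both cases $X^\eps$ solves \eqref{eq:lin} with
$w=w^\eps$, and the It\^o form of the limit equation is
\begin{equation}\label{eq:Ito}
\dd X=(A+\alpha B^2)X\,\dd x+BX\,\dd\beta,\qquad X(0)=v .
\end{equation}
Indeed, $\alpha B^2$ is the Stratonovich correction for NLS, and $B^2=0$ for KdV.

\smallskip
\emph{Step 1 ($X^\eps=S(w^\eps)$).}
The path $w=w^\eps$ is Lipschitz and vanishes at $0$. So $S(w)$ is absolutely
continuous in $x$ and starts from $v$. Since $e^{wB}A_w=Ae^{wB}$, we have almost
everywhere
\[
S(w)'=w'Be^{wB}Y_wv+e^{wB}A_wY_wv=(w'B+A)\,S(w).
\]
Uniqueness for the linear equation \eqref{eq:lin} gives $X^\eps=S(w^\eps)$.

\smallskip
\emph{Step 2 ($X=S(\beta)$).}
Fix $\mu$. As $\dd\langle\beta\rangle_x=2\alpha\,\dd x$, It\^o's formula gives
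\[
\dd e^{\beta B}=Be^{\beta B}\,\dd\beta+\alpha B^2e^{\beta B}\,\dd x .
\]
By \eqref{eq:Y}, the process $Y_\beta$ is adapted and $\cC^1$ in $x$. The product
rule therefore has no covariation term, and
\[
\dd S(\beta)=\bigl(\dd e^{\beta B}\bigr)Y_\beta v+e^{\beta B}A_\beta Y_\beta v\,\dd x
=BS(\beta)\,\dd\beta+(\alpha B^2+A)S(\beta)\,\dd x .
\]
Thus $S(\beta)$, which starts from $v$, is the unique solution of the linear SDE
\eqref{eq:Ito}. By Lemma~\ref{lem:cont}, it is a version of $X$ with values in
$\cE$.

\smallskip
\emph{Step 3 (Passage to the limit).}
By Lemma~\ref{lem:clt} and the symmetry of $W$, we have $w^\eps\to\beta$ in law.
Lemma~\ref{lem:cont} and the continuous mapping theorem give
\[
X^\eps=S(w^\eps)\to S(\beta)=X\qquad\text{in law in }\cE .
\]
This is the assertion for NLS. For KdV, take the first component.
\end{proof}

\begin{remark}
The same proof gives somewhat more. It applies to any real noise with locally
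integrable paths, Markov or not, for which the conclusion of
Lemma~\ref{lem:clt} holds. Also, $\cC^1$ may be replaced by $\cC^k$ for any $k$,
because the norm $\sum_{|\gamma|\le k}\sup_G|\partial^\gamma F|/\gamma!$ is
submultiplicative by the Leibniz rule.
\end{remark}

\section{Conclusion and comments}\label{sec:end}

For both equations, the Jost function and its derivatives in the parameters are
continuous functions of the primitive of the noise. This explains why the limit
depends on $\nu$ only through $\alpha$: the limit of the primitive does.

The argument uses the fact that the noise is scalar, as it is in Theorem~3.2 of
\cite{Fe}. That paper also discusses, outside the statement of the theorem, a
complex noise for NLS with independent real and imaginary parts. These two parts
multiply matrices that do not commute, so formula \eqref{eq:S} does not apply,
and we make no claim about that case.

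\appendix
\section*{Appendix: The scalar invariance principle}

We follow the martingale approximation method of Gordin \cite{Go}, in the
Markov form used in \cite{Bh}. Two standard facts are needed.
\begin{enumerate}
\item[(a)] If $(D_k)_{k\ge1}$ is a stationary ergodic sequence of real,
square-integrable martingale differences, then, as $\lambda\to\infty$, the
process $x\mapsto\lambda^{-1/2}\sum_{k\le\lambda x}D_k$ converges in law in the
Skorokhod space on $[0,R]$ to $(\E D_1^2)^{1/2}\,W$ \cite[Theorem~23.1]{Bi}.
\item[(b)] For a measurable, stationary, ergodic real process in continuous
time, the shift by $\tau$ is ergodic for all but countably many $\tau>0$
\cite{PS}.
\end{enumerate}

\begin{proof}[Proof of Lemma~\ref{lem:clt}]
Let $\pi$ be the law of $\nu(0)$ and put $J_t:=\int_0^t\nu(s)\,\dd s$, so that
$w^\eps(x)=\eps J_{x/\eps^2}$. Since $\nu$ is bounded and centered, the Fredholm
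alternative provides a solution $h\in L^2(\pi)$ of the Poisson equation
$\mathcal L_\nu h(z)=-z$. By Dynkin's formula,
\[
M_t:=J_t+h(\nu(t))-h(\nu(0))
\]
is a square-integrable martingale. Choose $\tau$ as in (b). Then
$D_k:=M_{k\tau}-M_{(k-1)\tau}$ satisfies the assumptions of (a).

To find the variance, note that as $t\to\infty$
\[
\frac{\E J_t^2}{t}=\frac2t\int_0^t\!\!\int_0^s\E[\nu(0)\nu(u)]\,\dd u\,\dd s
\longrightarrow2\alpha .
\]
Since $M_t-J_t$ is bounded in $L^2$ and $\E M_{n\tau}^2=n\,\E D_1^2$, it follows
that $\E D_1^2=2\alpha\tau$. Take $\lambda:=1/(\tau\eps^2)$. By (a), the process
$x\mapsto\eps M_{\tau\lfloor\lambda x\rfloor}$ converges in law to
$\sqrt{2\alpha}\,W$.

It remains to compare this process with $w^\eps$. We have
\[
\sup_{x\in[0,R]}\bigl|w^\eps(x)-\eps M_{\tau\lfloor\lambda x\rfloor}\bigr|
\le\eps\tau\|\nu\|_\infty+2\eps\max_{0\le k\le\lambda R}|h(\nu(k\tau))| .
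\]
The right-hand side tends to $0$ in probability. Indeed, for $\delta>0$,
stationarity and a union bound give
\[
\mathbb P\Bigl(\eps\max_{0\le k\le\lambda R}|h(\nu(k\tau))|>\delta\Bigr)
\le\frac{\eps^2+R/\tau}{\delta^2}\int_{\{|h|>\delta/\eps\}}h^2\,\dd\pi
\longrightarrow0 .
\]
Hence $w^\eps\to\sqrt{2\alpha}\,W$ in law in the Skorokhod space. Both $w^\eps$
and $W$ have continuous paths, so the convergence holds in $\cC^0([0,R];\R)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BG} I.~Bailleul and M.~Gubinelli,
Unbounded rough drivers. arXiv:1501.02074 (2015).

\bibitem{Bh} R.~N. Bhattacharya,
On the functional central limit theorem and the law of the iterated logarithm
for Markov processes. \emph{Z. Wahrsch. Verw. Gebiete} \textbf{60} (1982),
185--201.

\bibitem{Bi} P.~Billingsley,
\emph{Convergence of Probability Measures}. Wiley, New York, 1968.

\bibitem{Do} H.~Doss,
Liens entre \'equations diff\'erentielles stochastiques et ordinaires.
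\emph{Ann. Inst. H. Poincar\'e Sect. B} \textbf{13} (1977), 99--125.

\bibitem{DL} L.~Dumaz and C.~Labb\'e,
Anderson localization for the 1-d Schr\"odinger operator with white noise
potential. arXiv:2212.04862 (2022).

\bibitem{Fe} E.~Fedrizzi,
Stability of solitons under rapidly oscillating random perturbations of the
initial conditions. \emph{Ann. Appl. Probab.} \textbf{24} (2014), 616--651.
arXiv:1201.3753.

\bibitem{FGPS} J.-P. Fouque, J.~Garnier, G.~Papanicolaou and K.~S{\o}lna,
\emph{Wave Propagation and Time Reversal in Randomly Layered Media}.
Springer, New York, 2007.

\bibitem{Go} M.~I. Gordin,
The central limit theorem for stationary processes.
\emph{Soviet Math. Dokl.} \textbf{10} (1969), 1174--1176.

\bibitem{GM} G.~A. Gottwald and I.~Melbourne,
Homogenization for deterministic maps and multiplicative noise.
\emph{Proc. R. Soc. A} \textbf{469} (2013), 20130201. Corrected version:
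arXiv:1304.6222.

\bibitem{PS} C.~Pugh and M.~Shub,
Ergodic elements of ergodic actions.
\emph{Compositio Math.} \textbf{23} (1971), 115--122.

\bibitem{SS} A.~M. Savchuk and A.~A. Shkalikov,
Sturm--Liouville operators with singular potentials.
\emph{Math. Notes} \textbf{66} (1999), 741--753.

\bibitem{Su} H.~J. Sussmann,
On the gap between deterministic and stochastic ordinary differential
equations. \emph{Ann. Probab.} \textbf{6} (1978), 19--41.

\end{thebibliography}

\end{document}
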